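# Tight Bounds on the Price of Anarchy of Cost Sharing Protocols in Undirected Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Roughgarden and Valiant asked how edge costs should be shared so that selfish players build a cheap Steiner forest. For undirected multi-commodity networks with $n$ players, they placed the best achievable price of anarchy between $\Omega(\log n)$ and $O(\log^2 n)$. A recent analysis of the online greedy algorithm lowers the upper bound to $O(\log n\log\log n)$. We determine the right order of growth. Our main result is a separable protocol, computable in polynomial time, under which *every* pure Nash equilibrium costs $O(\log n)$ times the optimum. This is best possible. The protocol is a priority order of the players, derived from a hierarchical clustering of their terminal pairs. We also show that every *uniform* protocol, that is, one that ignores the instance, has price of anarchy $\Omega(\log n\log\log n)$, which is again tight. Knowing the instance is therefore worth exactly a factor $\Theta(\log\log n)$.

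## 1 Introduction

An instance of the *Steiner forest* problem consists of an undirected graph $G=(V,E)$, edge costs $c(e)\ge 0$, and $n$ terminal pairs $(s_1,t_1),\dots,(s_n,t_n)$, each connected in $G$. A *Steiner forest* is an acyclic edge set $F$ that connects every pair. We write $c(F)$ for its cost and OPT for the minimum cost. All logarithms are to base 2.

### 1.1 Network Cost Sharing Games

We use the model of Chen, Roughgarden and Valiant [8]. Each pair belongs to a player $i\in N=\{1,\dots,n\}$, who chooses a simple $s_i$-$t_i$ path $P_i$. For a profile $P=(P_1,\dots,P_n)$, let $S_e(P)$ be the set of users of edge $e$. The cost of $P$ is the total cost of the edges that have a user.

A *cost sharing protocol* charges each $i\in S_e(P)$ a share $\xi_{i,e}(P)\ge0$, and player $i$ pays $\xi_i(P)=\sum_{e\in P_i}\xi_{i,e}(P)$. A profile is a *pure Nash equilibrium* (PNE) if no player can pay less by changing only her own path. A protocol is called *separable* if it has the following properties.

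1. *Budget-balance:* the shares on each used edge $e$ sum to $c(e)$.
2. *Stability:* a PNE exists.
3. *Separability:* the shares on $e$ depend on $P$ only through $S_e(P)$.

A separable protocol may be tailored to the instance. A *uniform* protocol is a single rule that determines the shares from $c(e)$ and $S_e(P)$ alone, and that is budget-balanced and stable on all undirected instances with player set $N$.

The *price of anarchy* $\mathrm{PoA}(I,\Xi)$ of protocol $\Xi$ on instance $I$ is the largest cost of a PNE divided by OPT. The *price of stability* is defined in the same way with the cheapest PNE. With $I$ ranging over undirected $n$-player instances, we study

$$
\mathrm{PoA}_{\rm sep}(n)=\sup_I\ \inf_{\Xi\text{ separable}}\mathrm{PoA}(I,\Xi),
\qquad
\mathrm{PoA}_{\rm uni}(n)=\inf_{\Xi\text{ uniform}}\ \sup_I\ \mathrm{PoA}(I,\Xi).
$$

An *ordered protocol* fixes a linear order $\prec$ on $N$ and charges the full cost of each edge to its earliest user. The order matters already in a triangle. Let $c(ta)=c(ab)=1$ and $c(tb)=2-\varepsilon$, and let Player 1 connect $b$ to $t$ and Player 2 connect $a$ to $t$. If Player 1 is first, every PNE costs $3-\varepsilon$. If Player 2 is first, every PNE is optimal and costs 2.

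### 1.2 Our Results

**Main Result (Informal).** *For every undirected instance, one can order the players in polynomial time so that all pure Nash equilibria of the ordered protocol cost $O(\log n)\cdot\mathrm{OPT}$.*

This matches the lower bound of [8] for all separable protocols. We also prove that no uniform protocol has this guarantee. Table 1 summarizes the outcome.

| protocols | known lower bound | known upper bound | this paper |
|---|---|---|---|
| separable | $\Omega(\log n)$ [8] | $O(\log n\log\log n)$ [8, 12] | $\Theta(\log n)$ |
| uniform | $\Omega(\log n)$ [8] | $O(\log n\log\log n)$ [8, 12] | $\Theta(\log n\log\log n)$ |

*Table 1: Best achievable price of anarchy in undirected multi-commodity networks.*

The new parts are the upper bound in the first row and the lower bound in the second. For uniform *ordered* protocols, that lower bound follows from Gholami et al. [12]. We extend it to all uniform protocols.

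### 1.3 Proof Techniques and Significance

The equilibria of an ordered protocol are the runs of the greedy algorithm for online Steiner forest, with the pairs arriving in the given order. All earlier polylogarithmic upper bounds on the price of anarchy came from the competitive ratio of this algorithm. That ratio is now known to be $\Theta(\log n\log\log n)$ [12], so an improvement has to construct a good order. Since a protocol cannot control how players break ties, the order must also be good for every choice of shortest paths.

We use only one fact about an earlier player: her two terminals are joined by edges that are free for all later players. This reduces the problem to a path whose vertices are grouped into pairs. Identifying the vertices of *all* pairs gives a graph $H$, which we cluster hierarchically by region growing.

The difficulty is that a short route in $H$ is useless to a player if it passes through the pair of a later player. We therefore finish each cluster completely before starting the next one, and we visit the subclusters of a cluster in breadth-first order. As a result, at every moment the players already placed in a cluster are close to each other along routes that use only placed players. Each player's cost can then be charged to an interval of the path that she is the first to reach.

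Our results close both gaps that [8] left for the price of anarchy in undirected multi-commodity networks. They also separate the two classes of protocols in this setting. In algorithmic terms, greedy has worst-case ratio $\Theta(\log n)$ under the best arrival order, compared with $\Theta(\log n\log\log n)$ under the worst.

### 1.4 Related Work

Chen et al. [8] introduced the design problem and the connection between ordered protocols and greedy algorithms. For undirected single-sink networks they obtained price of anarchy 2 for separable protocols and $\Theta(\log n)$ for uniform ones, the latter using [17]. They also characterized uniform protocols, a result generalized by Gopalakrishnan et al. [13]. Christodoulou and Sgouritsa [9] studied single-sink protocols that know the graph but not the terminals.

Awerbuch, Azar and Bartal [4] proved that greedy is $O(\log^2 n)$-competitive for online Steiner forest. Bamas, Drygala and Maggiori [5] obtained $O(\log n\log\log n)$ for a wide class of inputs. Gholami, Hajiaghayi, Hajiaghayi and Jabbarzade [12] proved that this is the tight ratio in general. The $O(\log n)$-competitive algorithm of Berman and Coulston [7] and the constant-factor greedy algorithm of Gupta and Kumar [14] buy edges that need not lie on a cheapest path of any one pair. Hence they do not describe the equilibria of an ordered protocol.

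Harks, Huber and Surek [16] characterized the two-player graphs on which a separable protocol can always make an optimal forest an equilibrium. They conjectured that the price of stability in undirected networks is below 2. Harks, Hoefer, Huber and Surek [15] state a constant upper bound on it. For equal sharing, the price of anarchy is $n$ [2], while the price of stability in undirected networks is $O((\log\log n)^2)$ [20]. Bounds on the price of stability concern only the best equilibrium.

Several of our tools are known. Region growing goes back to Leighton and Rao [18]. Lemma 3 is a variant of the hierarchical decompositions of Bartal [6] and of Fakcharoenphol, Rao and Talwar [11], and uses their telescoping argument. Umboh [19] charged online algorithms to hierarchical decompositions. Lower bounds from graphs of large girth appear in [4, 8], and we build such graphs greedily in the manner of Erdős and Sachs [10].

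## 2 Equilibria of Ordered Protocols

For $A\subseteq N$, let $d_A$ be the distance in the network obtained from $(G,c)$ by adding an edge $s_jt_j$ of cost zero for each $j\in A$. Write $d=d_\emptyset$. Enlarging $A$ never increases $d_A$.

**Lemma 1.** *Every ordered protocol is separable. Each of its equilibria $P$ satisfies $\xi_i(P)\le d_{A_i}(s_i,t_i)$ for all $i$, where $A_i=\{j: j\prec i\}$.*

*Proof.* Budget-balance and separability hold by definition. Player $i$ pays exactly for those edges of $P_i$ that no player of $A_i$ uses, so her cost does not depend on later players. Letting the players choose best responses one by one in the order $\prec$ therefore gives a PNE.

Now let $P$ be any PNE. Take a shortest $s_i$-$t_i$ path for $d_{A_i}$ and replace each added edge $s_jt_j$ on it by $P_j$. The resulting walk contains a simple $s_i$-$t_i$ path. On this path, player $i$ would pay at most $d_{A_i}(s_i,t_i)$. ∎

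The bound in Lemma 1 does not depend on the paths that earlier players choose. We now express it in purely combinatorial terms.

**Definition 1.** A *line instance* of size $m$ is a partition $\mathcal V$ of the *positions* $1,\dots,m$ into *classes*. Let $L$ be the path on $1,\dots,m$ with unit-length edges $e_x=\{x,x+1\}$. For $A\subseteq\mathcal V$, let $L_A$ be obtained from $L$ by identifying the positions within each class of $A$.

Given an order $\prec$ on $\mathcal V$, let $A_v=\{u:u\prec v\}$. Define $\operatorname{cost}(v)$ as the minimum number of edges in a connected subgraph of $L_{A_v}$ that contains all positions of $v$.

For a class $v=\{x,y\}$, this is the distance between $x$ and $y$ in $L_{A_v}$.

**Lemma 2.** *Let $T$ be a tree in $G$ with $c(T)>0$, and let $N_T\neq\emptyset$ be a set of players whose terminals all lie in $T$. One can construct in polynomial time a line instance of size $m\le4|N_T|$ and a number $\lambda$ with $\lambda m\le4c(T)$ such that:*

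- *each $i\in N_T$ corresponds to a class $v_i$ of size two, and all other classes are singletons;*
- *for every order of the classes and every $i\in N_T$,*
$$d_A(s_i,t_i)\le\lambda\cdot\operatorname{cost}(v_i),\qquad\text{where }A=\{j\in N_T:v_j\prec v_i\}.$$

*Proof.* Put $k=2|N_T|$ and $\lambda=2c(T)/k$. List the terminals, with multiplicity, as $z_1,\dots,z_k$ in the order in which a depth-first traversal of $T$ first meets them. The traversal uses each edge twice, so $\sum_l d(z_l,z_{l+1})\le2c(T)$.

Give each $z_l$ its own position, in this order, and insert $\lfloor d(z_l,z_{l+1})/\lambda\rfloor$ extra positions between $z_l$ and $z_{l+1}$. There are at most $k$ extra positions, so $m\le2k$ and $\lambda m\le4c(T)$. The two terminal positions of player $i$ form the class $v_i$. Each extra position is a singleton class.

By construction, terminals at positions $x$ and $y$ are at distance at most $\lambda|x-y|$ in $G$. A shortest path in $L_{A_{v_i}}$ between the two positions of $v_i$ splits into subpaths of $L$ whose ends are terminal positions. Consecutive subpaths meet at an identified class $v_j$ with $j\in A$. Replace each subpath by a shortest path in $G$, and use the zero-cost edges $s_jt_j$ at the meeting points. This gives the inequality. ∎

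## 3 An Optimal Separable Protocol

**Theorem 1 (Main Theorem).** *Given an undirected instance with $n$ players and a Steiner forest $F$, one can compute in polynomial time an order of the players such that every PNE of the ordered protocol costs at most*
$$2080\,\log(4n)\cdot c(F).$$

Taking $F$ optimal gives $\mathrm{PoA}_{\rm sep}(n)=O(\log n)$. Taking the 2-approximate forest of Agrawal, Klein and Ravi [1] gives a protocol with the same asymptotic guarantee in polynomial time. We have not optimized the constant. Theorem 1 is a consequence of the following statement, which is proved in the next section.

**Theorem 2 (Ordering Theorem).** *For every line instance $\mathcal V$ of size $m\ge2$, one can compute in polynomial time an order with*
$$\sum_{v\in\mathcal V}\operatorname{cost}(v)\le520\,m\log m.$$

*Proof of Theorem 1.* For each tree $T$ of the forest $(V,F)$, let $N_T$ be the set of players whose terminals lie in $T$. These sets partition $N$. If $c(T)=0$, the players of $N_T$ pay nothing in any PNE, and we order them arbitrarily. For every other tree with $N_T\ne\emptyset$, order $N_T$ by Lemma 2 and Theorem 2. Concatenate these orders.

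Predecessors from other trees can only decrease the distances in Lemma 1. So in every PNE the players of $N_T$ together pay at most
$$\lambda\cdot520\,m\log m\le2080\,\log(4n)\cdot c(T).$$
By budget-balance, the cost of the PNE is the sum of all payments. Summing over the trees proves the theorem. ∎

**Remark.** Theorem 2 allows classes of any size. It therefore also applies when each player must connect a set of terminals by a tree, as in the connection games of [3]. The proofs of Lemmas 1 and 2 carry over with trees in place of paths. They give price of anarchy $O(\log k)$, where $k$ is the total number of terminals.

## 4 Proof of Theorem 2

If $m\le3$, every order has total cost at most 2. So let $m\ge4$ and $h=\lceil\log m\rceil\ge2$.

Let $H=L_{\mathcal V}$. This is a connected multigraph with vertex set $\mathcal V$ and edges $e_1,\dots,e_{m-1}$. For $X\subseteq\mathcal V$, let $H[X]$ be the induced subgraph, and let $\operatorname{vol}(X)$ be the number of positions in the classes of $X$. Each position is incident to at most two edges, so at most $2\operatorname{vol}(X)$ edges have an end in $X$.

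### 4.1 Clusters

**Lemma 3.** *One can compute in polynomial time partitions $\Pi_0,\dots,\Pi_h$ of $\mathcal V$ into* clusters *with the following properties.*

- **(C1)** *Each cluster of $\Pi_0$ is a single class, $\Pi_h=\{\mathcal V\}$, and $\Pi_j$ refines $\Pi_{j+1}$.*
- **(C2)** *For $Q\in\Pi_j$, the graph $H[Q]$ is connected and has diameter at most $2^j$.*
- **(C3)** *If $b_j$ is the number of edges that join different clusters of $\Pi_j$, then*
$$\sum_{j=0}^h2^jb_j\le48\,m\log m+3m.$$

We write $Q_j(v)$ for the cluster of $\Pi_j$ that contains the class $v$. For a position $x\in v$, we put $Q_j(x)=Q_j(v)$.

*Proof.* Set $\Pi_h=\{\mathcal V\}$, and let both $\Pi_1$ and $\Pi_0$ be the partition into single classes. For $j=h-1,\dots,2$, put $\rho=2^{j-2}$ and split each $Q\in\Pi_{j+1}$ as follows.

Start with $R=Q$. Let $B(z,r)$ denote the set of vertices at distance at most $r$ from $z$ in the current graph $H[R]$. While $R\ne\emptyset$:

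1. Choose $z\in R$ that maximizes $\operatorname{vol}B(z,\rho)$.
2. Choose $r\in\{\rho,\dots,2\rho-1\}$ that minimizes $\theta=\operatorname{vol}B(z,r+1)/\operatorname{vol}B(z,r)$.
3. Make $C=B(z,r)$ a cluster of $\Pi_j$ and remove it from $R$.

Property (C1) is clear. A ball contains a shortest path from each of its vertices to its center, so $H[C]$ is connected and has diameter at most $2r<2^j$. Also, $H$ has diameter at most $m-1<2^h$. This proves (C2).

For (C3), consider one iteration. The $\rho$ ratios in Step 2 have product $\operatorname{vol}B(z,2\rho)/\operatorname{vol}B(z,\rho)$. Hence
$$\log\theta\le\frac1\rho\,\log\frac{\operatorname{vol}(Q)}{\operatorname{vol}B(z,\rho)}.\tag{1}$$
Every edge between $C$ and $R\setminus C$ has one end in $C$ and the other in $B(z,r+1)\setminus C$. The number of these edges is therefore at most
$$2\operatorname{vol}(C)\min\{1,\theta-1\}\le2\operatorname{vol}(C)\log\theta,\tag{2}$$
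where we used $\min\{1,\theta-1\}\le\log\theta$ for $\theta\ge1$.

Let $x$ be a position in a class of $C$. The cluster $Q_{j-2}(x)$ is contained in $C\subseteq R$. By (C2), it induces a connected graph of diameter at most $\rho$, so it lies in a ball of radius $\rho$ in $H[R]$. The choice in Step 1 then gives
$$\operatorname{vol}Q_{j-2}(x)\le\operatorname{vol}B(z,\rho).\tag{3}$$

Let $a_j$ be the number of edges whose ends are separated by $\Pi_j$ but not by $\Pi_{j+1}$. Each such edge is counted in (2) when the first of its two clusters is removed. Combining (1)–(3) and using $2^j=4\rho$, we obtain
$$2^ja_j\le8\sum_{x=1}^m\log\frac{\operatorname{vol}Q_{j+1}(x)}{\operatorname{vol}Q_{j-2}(x)}\qquad(2\le j\le h-1).$$

Now sum over $j$. For fixed $x$, each nonnegative increment $\log\operatorname{vol}Q_{l+1}(x)-\log\operatorname{vol}Q_l(x)$ occurs at most three times, and these increments total at most $\log m$. Thus $\sum_j2^ja_j\le24\,m\log m$.

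For $j\ge2$ we have $b_j=\sum_{l=j}^{h-1}a_l$, and therefore
$$\sum_{j=2}^h2^jb_j\le2\sum_{l=2}^{h-1}2^la_l\le48\,m\log m.$$
Finally, $b_0+2b_1\le3m$. ∎

### 4.2 The Order

The *children* of a cluster $Q\in\Pi_j$ with $j\ge1$ are the clusters of $\Pi_{j-1}$ contained in $Q$. Working from level $h$ down, we assign a root to every cluster and rank the children of every cluster.

The root of $\mathcal V$ is arbitrary. Suppose that $Q\in\Pi_j$ with $j\ge1$ has its root. Run a breadth-first search in $H[Q]$ from $\operatorname{root}(Q)$. The root of a child is its first discovered vertex, and the children are ranked by the times at which their roots are discovered.

For distinct classes $u$ and $v$, let $j$ be the lowest level with $Q_j(u)=Q_j(v)$. Put $u\prec v$ if $Q_{j-1}(u)$ is ranked before $Q_{j-1}(v)$. This is a lexicographic order. In particular, **every cluster is an interval of $\prec$**.

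**Lemma 4.** *For every class $v$ and level $j$, there is a walk in $H$ from $v$ to $\operatorname{root}(Q_j(v))$ of length less than $2^{j+1}$, all of whose vertices $u$ satisfy $u\preceq v$.*

*Proof.* We use induction on $j$. For $j=0$, the root is $v$ itself.

Let $j\ge1$, $Q=Q_j(v)$ and $C=Q_{j-1}(v)$. By induction, there is a suitable walk from $v$ to $\operatorname{root}(C)$ of length less than $2^j$. Extend it by the path from $\operatorname{root}(C)$ to $\operatorname{root}(Q)$ in the breadth-first search tree of $H[Q]$. By (C2), this path has length at most $2^j$.

Every vertex of this path other than $\operatorname{root}(C)$ was discovered before $\operatorname{root}(C)$. Since $\operatorname{root}(C)$ is the first discovered vertex of $C$, such a vertex lies in a child ranked before $C$. It therefore precedes $v$. ∎

**Lemma 5.** *Let $u,w\prec v$, and suppose that $u$ and $w$ lie in the same cluster of $\Pi_j$. Then their distance in $L_{A_v}$ is less than $2^{j+2}$.*

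*Proof.* Join the walks from $u$ and from $w$ to the root of their common cluster given by Lemma 4. The resulting walk has length less than $2^{j+2}$, and all its vertices belong to $A_v$. Each of these classes is a single vertex of $L_{A_v}$, so the same edges form a walk in $L_{A_v}$. ∎

### 4.3 Charging the Cost

For a level $j$, delete from the path $L$ every edge $e_x$ that joins different clusters of $\Pi_j$, and also every edge $e_x$ for which $2^j$ divides $x$. Call the remaining components *$j$-blocks*. They have the following properties.

- **(B1)** Two positions $x,y$ of a $j$-block satisfy $|x-y|<2^j$ and $Q_j(x)=Q_j(y)$.
- **(B2)** There are at most $1+b_j+m/2^j$ blocks of level $j$.
- **(B3)** Each $0$-block is a single position, and there is exactly one $h$-block.

Order the positions by their classes according to $\prec$, and from left to right within a class. The *leader* of a block is its earliest position in this order. For a position $x$, let $j(x)$ be the highest level at which $x$ is the leader of its block. By (B3), this is well defined, and $j(x)=h$ holds only for the earliest position $x_0$.

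**Lemma 6.** *Every class $v$ satisfies*
$$\operatorname{cost}(v)\le10\sum_{x\in v\setminus\{x_0\}}2^{j(x)}.$$

*Proof.* If $v$ is not the first class, let $p$ be its immediate predecessor in $\prec$. Consider $x\in v\setminus\{x_0\}$ and put $j=j(x)<h$. The leader $y$ of the $(j+1)$-block containing $x$ is earlier than $x$. By (B1), we have $|x-y|<2^{j+1}$. There are two cases.

*Case 1: $y\in v$.* Join $x$ to $y$ along $L$. This takes fewer than $2^{j+1}$ edges.

*Case 2: $y$ belongs to a class $u\prec v$.* By (B1), $u$ lies in $Q_{j+1}(v)$. This cluster is an interval of $\prec$ containing $u$ and $v$, so it also contains $p$. By Lemma 5, the distance between $u$ and $p$ in $L_{A_v}$ is less than $2^{j+3}$. Join $x$ to $p$ through $y$. This takes fewer than $2^{j+1}+2^{j+3}=10\cdot2^j$ edges.

Each position of $v\setminus\{x_0\}$ is now joined to an earlier position of $v$ or to $p$. If $v$ is the first class, it follows by induction that all its positions are connected to $x_0$. Otherwise, they are all connected to $p$. In both cases, the chosen walks form a connected subgraph of $L_{A_v}$ that contains every position of $v$. ∎

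Each position $x\ne x_0$ is the leader of a block of level $j(x)<h$, and each block has exactly one leader. Lemma 6, (B2) and (C3) therefore give
$$
\begin{aligned}
\sum_{v\in\mathcal V}\operatorname{cost}(v)
&\le10\sum_{j=0}^{h-1}2^j\Bigl(1+b_j+\frac m{2^j}\Bigr)\\
&\le10\bigl(2^h+48\,m\log m+3m+hm\bigr)\\
&\le10\,(49\,m\log m+6m)\ \le\ 520\,m\log m .
\end{aligned}
$$
Here we used $2^h<2m$, $h<\log m+1$ and $\log m\ge2$. The clusters and the order are computed by polynomially many breadth-first searches. This proves Theorem 2. ∎

## 5 Lower Bounds for the Price of Anarchy

We use one family of networks for both classes of protocols. It consists of a ring with chords of several cost levels. That several levels can force greedy to pay $\Omega(\log n\log\log n)\cdot\mathrm{OPT}$ is due to [12]. We give a self-contained construction because our equilibrium must also survive when players obtain cheaper chords at half price.

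### 5.1 The Network

Let $\gamma$ be a sufficiently large integer, and put
$$M=2^{6\gamma},\qquad J=\lfloor\tfrac12\log\gamma\rfloor.$$
The *ring* is the cycle on $\mathbb Z_M$. For $0\le j\le J$, a vertex has *level* $j$ if it is divisible by $2^j$ but not by $2^{j+1}$. There are $M/2^{j+1}$ such vertices. A *chord of level $j$* is an additional edge between two vertices of level $j$. A *chord system* is a set of pairwise vertex-disjoint chords.

Fix a chord system. A simple path or cycle is called *$j$-short* if it contains

- fewer than $\gamma2^j$ ring edges, and
- at most $2^{j+1}$ chords of level below $j$.

The system is *good* if, for every $j$, no chord of level $j$ lies on a $j$-short cycle.

**Lemma 7.** *For every chord system, every vertex $x$ and every $j\le J$, at most $2^{5\gamma}$ different $j$-short paths start at $x$.*

*Proof.* Put $q=2^{j+1}\le2\sqrt\gamma$, and call the multiples of $2^j$ *major*. Chords of level at least $j$ have major ends, and the other chords have non-major ends.

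Cut a $j$-short path from $x$ at every major vertex and after every chord. Each piece has one of three types:

1. a chord of level at least $j$;
2. a run of ring edges that ends at the next major vertex, clockwise or counterclockwise;
3. a run of fewer than $2^j$ ring edges, possibly none, followed by a chord of level below $j$ or by the end of the path.

There are at most $q+1$ pieces of type 3. A piece of type 2 that starts at a major vertex has $2^j$ edges, so there are fewer than $\gamma$ of these. Every other piece of type 2 starts at $x$ or after a chord of level below $j$, so there are at most $q+1$ of those. No two pieces of type 1 are consecutive, because the chords are disjoint. Hence there are at most $2\gamma+4q+5$ pieces in total.

The path is determined by the following data:

- a word over four letters that records the types of the pieces and the directions of those of type 2;
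- the signed length of the run in each piece of type 3, with fewer than $q$ choices for each;
- one bit that records whether the last piece contains a chord.

The number of paths is thus at most
$$2\,q^{\,q+1}\sum_{l\le2\gamma+4q+5}4^l=2^{\,4\gamma+O(\sqrt\gamma\log\gamma)}\le2^{5\gamma}.\qquad∎$$

**Lemma 8.** *There is a good chord system with at least $M/2^{l+3}$ chords of each level $l\le J$.*

*Proof.* Take a good system that is maximal under inclusion. Suppose that more than $(J+1)2^{5\gamma}$ vertices of some level $l$ lie on no chord, and let $x$ be one of them. By Lemma 7, one of these vertices, say $y$, is not the end of a $j$-short path from $x$ for any $j$. In particular, $y\neq x$.

Add the chord $xy$. No cycle through $xy$ is $j$-short for any $j$, since removing $xy$ from it would leave a $j$-short path from $x$ to $y$. So the system remains good, contradicting maximality.

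For large $\gamma$ we have $(J+1)2^{5\gamma}\le M/(4\sqrt\gamma)\le M/2^{l+2}$. Hence at least half of the $M/2^{l+1}$ vertices of level $l$ lie on chords. ∎

Given a large $n$, choose $\gamma=\lfloor(\log n)/6\rfloor$, so that $M\le n$, and take the system from Lemma 8. Ring edges cost 1, and chords of level $j$ cost $\gamma2^j$. Each chord is *owned* by a different player, whose terminals are its two ends. All remaining players have $s_i=t_i$ and use the empty path. The ring connects all pairs, so $\mathrm{OPT}\le M$.

In the *direct profile*, every owner uses her own chord. The chords of each level then cost at least $\gamma M/8$ in total. A player who deviates from this profile pays the full cost of every ring edge she uses, because she is its only user.

### 5.2 Separable Protocols

The lower bound in the next theorem is due to [8]. We include its short proof for completeness.

**Theorem 3.** $\mathrm{PoA}_{\rm sep}(n)=\Theta(\log n)$.

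*Proof.* The upper bound is Theorem 1. For the lower bound, use the network above with only the chords of level 0. Any other path of an owner forms a cycle with her chord, and this cycle is not $0$-short. The path therefore contains at least $\gamma$ ring edges and costs her at least $\gamma$.

So the direct profile is a PNE under every separable protocol. Its cost is at least $(\gamma/8)\cdot\mathrm{OPT}$. ∎

### 5.3 Uniform Protocols

A uniform protocol is *linear* if its shares are proportional to the edge cost. We use two published results.

**Fact A** (Chen et al. [8]; see also [9, Section 2]). *For every uniform protocol, there is a linear uniform protocol whose worst-case price of anarchy is no larger. Every linear uniform protocol is a generalized weighted Shapley protocol. In particular, it has an ordered partition $(U_1,\dots,U_r)$ of $N$ and weights $w_i>0$ with the following property. On an edge used by exactly two players $i\in U_a$ and $i'\in U_b$, player $i$ pays the whole cost if $a<b$, and the fraction $w_i/(w_i+w_{i'})$ of it if $a=b$.*

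**Fact B** (Gholami et al. [12]). *The online algorithm that connects each arriving pair by a cheapest path, with previously bought edges being free, is $O(\log n\log\log n)$-competitive for Steiner forest.*

**Theorem 4.** $\mathrm{PoA}_{\rm uni}(n)=\Theta(\log n\log\log n)$.

*Proof.* The ordered protocol for the fixed order $1\prec\dots\prec n$ is uniform, and each of its equilibria is a run of the algorithm in Fact B. This gives the upper bound.

For the lower bound, Fact A allows us to consider a generalized weighted Shapley protocol. List the players by increasing index of their part $U_a$, and within each part by non-increasing weight. On an edge with exactly two users, the one listed first pays at least half the cost. Assign the chords to the players along this list, in order of non-increasing level.

We claim that the direct profile is a PNE. The owner of a chord of level $j$ pays $\gamma2^j$. Any other path of hers forms a cycle with her chord, and this cycle is not $j$-short. So one of two cases occurs.

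- The path contains at least $\gamma2^j$ ring edges. She pays for them in full.
- The path contains more than $2^{j+1}$ chords of level below $j$. Each costs at least $\gamma$ and is shared only with its owner, who is listed after her. She pays at least $\gamma/2$ for each of them.

In both cases, the deviation costs her at least $\gamma2^j$, which proves the claim. The price of anarchy is therefore at least
$$\frac{(J+1)\gamma M/8}{M}\ \ge\ \frac{\gamma\log\gamma}{16}\ =\ \Omega(\log n\log\log n).\qquad∎$$

## 6 Summary and Open Problems

In undirected multi-commodity networks, the best achievable price of anarchy is $\Theta(\log n)$ for separable protocols and $\Theta(\log n\log\log n)$ for uniform protocols. In both classes, an ordered protocol is optimal up to a constant factor. Several questions remain.

- Our results do not settle the conjecture of Harks, Huber and Surek [16] that the price of *stability* of separable protocols in undirected networks is below 2. Ordered protocols cannot achieve this. If the chords in the proof of Theorem 3 are made slightly cheaper, the direct profile is the only equilibrium of every ordered protocol.
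- If players have arbitrary terminal sets, can the bound $O(\log k)$ be replaced by $O(\log n)$?
- Which graph classes admit separable protocols with constant price of anarchy? Do planar graphs?
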